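# A short proof of the Guo–Jacquet trace formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaudouard and Li have established a relative trace formula for a pair of inner involutions of $GL(n,D)$, where $D$ is a central division algebra over a number field. We give a short proof of this formula, with the same estimates, for all Schwartz functions and every truncation parameter in the closed positive chamber. Convergence follows from a pairing of flags, defined by Harder–Narasimhan filtrations, and from one off-diagonal bound for automorphic kernels. The truncated distributions are exponential polynomials because they satisfy a fixed system of differential equations. No descent to Levi subgroups is needed.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Spectral expansion. 4. Geometric expansion.

## 1. Introduction

### 1.1. Symmetric spaces and the relative trace formula

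**1.1.1.** Throughout, $D$ is a central division algebra of degree $d$ over a number field $F$, with adèle ring $\mathbb A$, and $G=GL(n,D)$. We fix two diagonal matrices $\theta,\theta'$ with entries $\pm1$. Their centralizers are $G^\theta$ and $G^{\theta'}$. Let $G(\mathbb A)^1$ be the kernel of $|\mathrm{Nrd}|$, and put
$$[G^\theta]=G^\theta(F)\backslash G^\theta(\mathbb A),\qquad [G^{\theta'}]^G=G^{\theta'}(F)\backslash\big(G^{\theta'}(\mathbb A)\cap G(\mathbb A)^1\big).$$

**1.1.2. Periods.** — Integrals of automorphic forms over these quotients are the linear periods of Friedberg and Jacquet [FJ93]. Guo and Jacquet proposed to study them through a relative trace formula [Guo96]. For a Schwartz function $f\in\mathcal S(G(\mathbb A))$, one would like to integrate
$$K_f(x,y)=\sum_{\gamma\in G(F)}f(x^{-1}\gamma y)$$
over $[G^{\theta'}]^G\times[G^\theta]$ and to expand the result in two ways. The integral usually diverges.

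**1.1.3. Earlier work.** — The model for removing such a divergence is Arthur's truncation [Art78, Art80, Art81]. It was adapted to the Jacquet–Rallis formula by Zydor [Zyd] and by Beuzart-Plessis, Chaudouard and Zydor [BCZ22], and to Fourier–Jacobi periods by Boisseau, Lu and Xue [BLX]. In the present case, Li obtained an infinitesimal formula [Li]. The formula on the group is due to Chaudouard and Li [CL], and theirs is the only proof known to us.

### 1.2. Statement of the results

**1.2.1.** Chaudouard and Li define a modified kernel $K_f^T$ and two decompositions
$$K^T_f=\sum_{\chi\in\mathfrak X}K^T_{\chi,f}=\sum_{\mathfrak o\in\mathfrak c(F)}K^T_{\mathfrak o,f}.$$
Here $\mathfrak X$ is the set of cuspidal data of $G$, and $\mathfrak c$ is the categorical quotient of $G$ by $G^{\theta'}\times G^\theta$. The definitions are recalled in §§3.2.1 and 4.1.1. We let $T$ range over the closed positive chamber $\mathcal C$, which contains the cone used in [CL]. The next two theorems contain the three theorems of [CL, §1.2.1], in the strong forms given in [CL, §§3.3, 4.2, 4.3].

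**Theorem 1.2.1.1.** — *Let $T\in\mathcal C$ and $N_1,N_2\ge0$, and let $\bullet$ run over $\mathfrak X$ or over $\mathfrak c(F)$. Then*
$$f\longmapsto\sum_\bullet\int_{[G^{\theta'}]^G\times[G^\theta]}|K^T_{\bullet,f}(x,y)|\,\|x\|_{G^{\theta'}}^{N_1}\|y\|_{G^\theta}^{N_2}\,dx\,dy$$
*is a continuous seminorm on $\mathcal S(G(\mathbb A))$.*

Let $\eta$ be a character of $F^\times\backslash\mathbb A^\times$, composed with the reduced norm. It is unitary on $G(\mathbb A)^1$, so we can put
$$J^T_\bullet(\eta,f)=\int_{[G^{\theta'}]^G\times[G^\theta]}K^T_{\bullet,f}(x,y)\,\eta(x)\,dx\,dy.$$
An *exponential polynomial* is a finite sum $\sum_\xi p_\xi(T)e^{\xi(T)}$, where the $\xi$ are distinct linear forms and the $p_\xi$ are polynomials. Its *constant term* is $p_0(0)$.

**Theorem 1.2.1.2.** —

1. *For $T\in\mathcal C$, one has $\sum_\chi J^T_\chi(\eta,f)=\sum_{\mathfrak o}J^T_{\mathfrak o}(\eta,f)$.*
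2. *Each function $T\mapsto J^T_\bullet(\eta,f)$ is an exponential polynomial on $\mathcal C$. Let $J_\bullet(\eta,f)$ be its constant term.*
3. *The sums $\sum_\chi|J_\chi(\eta,f)|$ and $\sum_{\mathfrak o}|J_{\mathfrak o}(\eta,f)|$ are continuous seminorms in $f$, and*
$$\sum_{\chi\in\mathfrak X}J_\chi(\eta,f)=\sum_{\mathfrak o\in\mathfrak c(F)}J_{\mathfrak o}(\eta,f).$$

We also recover the pointwise bounds and the asymptotic comparison with the truncated kernel from [CL, §§3.2–3.3]; see Theorems 3.2.2.1 and 3.3.1.1. We do not treat the further study of the individual terms in [CL], namely their expression through Levi subgroups, their covariance, semisimple descent and weighted orbital integrals.

**1.2.2. The method.** — There are three simplifications.

- The modified kernel is an alternating sum over flags. We pair each flag with the one obtained by adding or deleting the sharpest vertex of its Harder–Narasimhan refinement (§2.3). This replaces the Weyl group lemmas, the relative partition and the functions $\sigma_1^2$.
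- We prove directly that the automorphic kernels decay away from the diagonal of a Siegel set (§3.1). This replaces the weighted estimate [BCZ22, Lemma 2.10.1.1], which [CL] takes as an input.
- The derivative of $J^T$ in a coroot direction is a finite sum of exponentials along the corresponding coweight. The resulting differential equations have a finite-dimensional space of solutions (§3.4). This replaces Arthur's functions $\Gamma_Q$, the distributions on Levi subgroups and the computation of the constant term.

In addition, the truncation operator needs no separate study, since it corresponds to $\theta=1$, and the quotient $\mathfrak c$ need not be computed. From the theory of automorphic forms we quote only reduction theory, the basic properties of heights, an elliptic parametrix and Langlands' decomposition by cuspidal data.

**1.2.3. Borrowed ideas.** — Harder–Narasimhan filtrations entered reduction theory with Stuhler [Stu76] and Grayson [Gra84]. For their relation to Arthur's truncation, see Lafforgue [Laf97], Casselman [Cas04] and Chaudouard [Cha]. The flags with a given refinement correspond to one of Arthur's intervals $P_1\subset P\subset P_2$, so our pairing is a more economical form of his cancellation.

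Two arguments are taken from [CL] and proved again here. One is the treatment of flags that are not $\theta$-stable, at the end of §3.2.4. The other is the cut-off on $\mathfrak c$ in §4.1.2. The argument of §3.4 imitates the familiar fact that differentiating the volume of a polytope in a support number gives the volume of a facet. Asgari and Kaveh [AK] give a different polyhedral approach to polynomiality.

### 1.3. The example of $GL(2,D)$

**1.3.1.** When $n=2$, a point $x$ has at most one line of degree above the threshold $T$, and this line is $\theta'$-stable. If there is such a line, it is paired with the empty flag, and $K^T_f(x,y)$ is a single difference. High in the cusp, $K_f(x,y)$ is close to its constant term in $x$, which is a sum over all lines. The modified kernel subtracts the terms indexed by $\theta$-stable lines. The remaining lines have bounded degree for $y$, so their terms are far from the diagonal and are negligible.

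The parameter is a single real number $t$, and the differential equation is $\partial_t(\partial_t-\lambda)J=0$. Here $\lambda$ is negative, zero or positive according as two, one or none of $\theta,\theta'$ are central. The first two cases account for the exponential and affine functions computed in [CL, §1.3].

### 1.4. Organization of the article

**1.4.1.** Section 2 fixes notation and constructs the pairing. Section 3 proves the spectral estimates and determines the dependence on $T$. Section 4 deduces the geometric estimates and completes the proofs of both theorems.

## 2. Preliminaries

### 2.1. General notation

**2.1.1.** A *subspace* is a right $D$-submodule of $V=D^n$, and dimensions are taken over $D$. Let $V_j$ be the span of the first $j$ basis vectors. For $I\subset\{1,\dots,n-1\}$, let $P_I=M_IN_I$ be the stabilizer of the $V_j$ with $j\in I$. Thus $P_\emptyset=G$. The minimal one is written $P_0=M_0N_0$. The notation $i\notin I$ presupposes $1\le i<n$, and $I+i$ means $I\cup\{i\}$.

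Put $[G]_I=M_I(F)N_I(\mathbb A)\backslash G(\mathbb A)$. Compact unipotent quotients have volume $1$. Let $A_0^\infty$ be the group of diagonal matrices with positive real entries, placed at the archimedean places. Its elements that are central in $M_I$ form the subgroup $A_I^\infty$.

**2.1.2. Maximal compact subgroup.** — We use the group $\mathcal K=\prod_v\mathcal K_v$ of [CL, §2.3.2]. At a finite place, $\mathcal K_v$ is $GL(n)$ of a maximal order of $D\otimes_FF_v$. At an archimedean place it is the standard unitary group. It contains $\theta$, $\theta'$ and the permutation matrices.

Define $H:G(\mathbb A)\to\mathbb R^n$ by
$$H\big(u\,\mathrm{diag}(m_j)\,k\big)=(\log|\mathrm{Nrd}\,m_j|)_j\qquad(u\in N_0(\mathbb A),\ k\in\mathcal K).$$
For $X$ in the Euclidean space $\mathbb R^n$, put $\varpi_j(X)=X_1+\dots+X_j$ for $0\le j\le n$, and
$$\alpha_j(X)=X_j-X_{j+1}=(2\varpi_j-\varpi_{j-1}-\varpi_{j+1})(X)\qquad(1\le j<n).$$
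Let $\hat\tau_I$ be the characteristic function of the set where $\varpi_j>0$ for all $j\in I$. The chamber is
$$\mathcal C=\{T\in\mathbb R^n:\ \varpi_n(T)=0,\ \alpha_j(T)\ge0\text{ for all }j\}.$$
The normalization $\varpi_n(T)=0$ is harmless, since the kernels of [CL] do not depend on the central component of $T$. For $T\in\mathcal C$, the sequence $\varpi_j(T)$ is concave and nonnegative.

**2.1.3. Flags.** — A *flag* is a chain, possibly empty, of nonzero proper subspaces. Its *type* is the set of their dimensions. We identify $\mathcal F_I=P_I(F)\backslash G(F)$ with the set of flags of type $I$ by $\delta\mapsto\{\delta^{-1}V_j\}_{j\in I}$. The subset $\mathcal F_I^\theta$ consists of the flags whose members are $\theta$-stable. Equivalently, $\delta\theta\delta^{-1}\in P_I(F)$.

Such a flag amounts to a pair of filtrations of the two eigenspaces of $\theta$. Hence $G^\theta(F)$ has finitely many orbits on $\mathcal F_I^\theta$. Each orbit contains exactly one flag fixed by $P_0\cap G^\theta$, and this flag is represented by a permutation matrix $w$. Every element of $\mathcal F_I^\theta$ therefore has a representative $wh$ with $h\in G^\theta(F)$. In particular, the double sums over $w\in{}_PW_\theta$ and $h\in P_w^\theta(F)\backslash G^\theta(F)$ in [CL] are sums over $\mathcal F_I^\theta$, where $P=P_I$.

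**2.1.4. Siegel sets and heights.** — For the standard facts in this paragraph, see [MW95, §§I.2.1–I.2.2] and [BP21, Proposition A.1.1]. Choose a compact set $\omega\subset P_0(\mathbb A)\cap\ker H$ whose left $P_0(F)$-translates cover this group. Put
$$\mathfrak S=\omega A_0^\infty\mathcal K,\qquad\mathfrak S_I=\{g\in\mathfrak S:\ \alpha_j(H(g))\ge-C_0\text{ for all }j\notin I\}.$$
For $C_0>0$ large enough, $G(\mathbb A)=P_I(F)\mathfrak S_I$ for every $I$. Note that $\mathfrak S_I\subset\mathfrak S_{I+i}$.

Fix a height $\|\cdot\|$ on $G(\mathbb A)$, normalized so that $\ell(g)=\log\|g\|\ge1$. Then
$$\|H(gv)-H(g)\|\ll\ell(v)\quad(g,v\in G(\mathbb A)),\qquad\ell(g)\asymp1+\|H(g)\|\quad(g\in\mathfrak S).\tag{1}$$
The number of rational points, and the volume, of a ball of height $t$ grow at most polynomially in $t$. In particular $\sum_{\gamma\in G(F)}\|\gamma\|^{-c_0}<\infty$ for some $c_0>0$. Put $\ell_G(x)=\inf_{\gamma\in G(F)}\ell(\gamma x)$. Since $\|\gamma\|\ll\|\gamma x\|\|x\|$, we obtain
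$$\sum_{z\in G(F)x}e^{-N\ell(z)}\ll e^{(2c_0-N)\ell_G(x)}\qquad(N\ge c_0).\tag{2}$$

For $y\in G^\theta(\mathbb A)$, let $\|y\|_{G^\theta}=\inf_{\gamma\in G^\theta(F)}\|\gamma y\|$. One has $\log\|y\|_{G^\theta}\asymp\ell_G(y)$. Large negative powers of $\|y\|_{G^\theta}$ are integrable on $[G^\theta]$ and on $[G^\theta]^G$.

**2.1.5. Constant terms.** — We write $\varphi_I(g)=\int_{N_I(F)\backslash N_I(\mathbb A)}\varphi(ug)\,du$, and $R$ for the right regular action. The following lemma is classical, cf. [MW95, Lemma I.2.10].

**Lemma 2.1.5.1.** — *Let $i\notin I$ and $N\ge0$, and let $\mathcal J\subset G(\mathbb A_f)$ be a compact open subgroup. There is a finite subset $\mathfrak F$ of the enveloping algebra with the following property. For every smooth right $\mathcal J$-invariant function $\varphi$ on $[G]_I$ and every $g\in\mathfrak S_I$,*
$$|\varphi(g)-\varphi_{I+i}(g)|\le e^{-N\alpha_i(H(g))}\sup\big\{|R(Z)\varphi(g')|:\ Z\in\mathfrak F,\ g'\in\mathfrak S_I,\ H(g')=H(g)\big\}.$$
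*The same holds for a family of such functions, if $|\cdot|$ denotes the sum of the absolute values.*

**Proof.** Write $N_{I+i}\cap M_I=1+\mathfrak v$, where $\mathfrak v$ is a rectangular block. Write $g=uak_1$, with $u\in N_I(\mathbb A)$, $a\in A_0^\infty$, $H(a)=H(g)$ and $k_1$ in a fixed compact set.

The function $Y\mapsto\varphi((1+Y)g)=\varphi((1+Y)ak_1)$ on $\mathfrak v(F)\backslash\mathfrak v(\mathbb A)$ factors through a real torus that depends only on $\mathcal J$. Its mean is $\varphi_{I+i}(g)$. For any $k\ge1$, its deviation from the mean is bounded by a constant times the supremum of its derivatives of order $k$.

On $\mathfrak v$, the operator $\mathrm{Ad}(ak_1)^{-1}$ has norm $\ll e^{-\alpha_i(H(g))/d[F:\mathbb Q]}$. Moreover $(1+Y)g\in P_0(F)g'$ for some $g'$ as in the statement. Taking $k$ large gives the bound. For a family, apply it to finite linear combinations with coefficients of modulus $1$. ∎

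**2.1.6. Schwartz space.** — Fix a compact open subgroup $\mathcal J$ and a compact subset $C$ of $G(\mathbb A_f)$. Consider the smooth $\mathcal J$-bi-invariant functions supported in $G(F_\infty)\times C$ whose left and right derivatives are all $O(\|g\|^{-N})$ for every $N$. They form a Fréchet space, and $\mathcal S(G(\mathbb A))$ is the locally convex inductive limit of these spaces. A seminorm is continuous if it is continuous on each of them. We may therefore fix $\mathcal J$ and $C$ in all proofs.

For a quantity $A$ depending on $f$ and on other variables, the notation
$$A\preceq\exp(cL-\infty B)$$
has the following meaning. There is a constant $c$ such that, for every $N\ge0$, some continuous seminorm $\nu$ satisfies $A\le\nu(f)\,e^{cL-NB}$ for all values of the variables.

### 2.2. Degrees of subspaces

**2.2.1.** For $x\in G(\mathbb A)$ and $U=\delta^{-1}V_j$ with $\delta\in G(F)$, put
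$$\deg_xU=\varpi_j(H(\delta x)).$$
This is well defined by the product formula. Only finitely many subspaces have degree above a given bound [Art78, Lemma 5.1]. If $x$ commutes with $\theta'$, then $\deg_x(\theta'U)=\deg_xU$, because $\theta'\in\mathcal K$.

**Lemma 2.2.1.1.** — *For all subspaces $U$ and $W$,*
$$\deg_xU+\deg_xW\le\deg_x(U\cap W)+\deg_x(U+W).$$

**Proof.** We have $\deg_{\gamma x}(\gamma U)=\deg_xU$ for $\gamma\in G(F)$. So we may assume that $U\cap W=V_a$, $U=V_b$, $U+W=V_c$ and $W=w^{-1}V_j$, with $w$ a permutation matrix. Write $x\in mu\mathcal K$ with $m\in M_0(\mathbb A)$ and $u\in N_0(\mathbb A)$. Then
$$\deg_xW=(\varpi_a+\varpi_c-\varpi_b)(H(x))+\varpi_j(H(wu)),$$
and we must show that the last term is $\le0$.

Write $wu=pk$, where $k\in\mathcal K$ and $p$ is block upper triangular with diagonal blocks $p_1,p_2$ of sizes $j,n-j$. The last $n-j$ rows of $wu$ are rows of $u$. They therefore contain a square submatrix of size $n-j$ that is unitriangular up to the order of its rows.

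This submatrix equals $p_2k'$, with $k'$ a submatrix of $k$. At each place $k'$ is integral or has operator norm at most $1$, so $|\mathrm{Nrd}\,k'|_v\le1$. Hence $|\mathrm{Nrd}\,p_2|\ge1$, and $|\mathrm{Nrd}\,p_1|\le1$. ∎

**2.2.2. Harder–Narasimhan filtrations.** — Fix $x\in G(\mathbb A)$ and $T\in\mathcal C$, and put
$$E(U)=\deg_xU-\varpi_{\dim U}(T).$$
Since $\varpi_j(T)$ is concave in $j$, Lemma 2.2.1.1 also holds for $E$. A *step* $A\subsetneq B$ has *slope*
$$\mu(A,B)=\frac{E(B)-E(A)}{\dim(B/A)}.$$
It is *semistable* if $\mu(A,W)\le\mu(A,B)$ whenever $A\subsetneq W\subset B$.

Let $A=U_0\subsetneq\dots\subsetneq U_k=B$ be a chain with semistable steps, of slopes $\mu_1,\dots,\mu_k$. For $A\subset W\subset B$, put $m_s=\dim(W\cap U_s)-\dim(W\cap U_{s-1})$. Then
$$E(W\cap U_s)-E(W\cap U_{s-1})\le E\big((W\cap U_s)+U_{s-1}\big)-E(U_{s-1})\le m_s\mu_s.$$
Summing over $s$ gives
$$E(W)\le E(A)+\sum_sm_s\mu_s.\tag{3}$$

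**Lemma 2.2.2.1.** — *For $A\subsetneq B$, there is exactly one chain from $A$ to $B$ with semistable steps and strictly decreasing slopes.*

**Proof.** For existence, take $U_1\subset B$ with $\mu(A,U_1)$ maximal, and of maximal dimension subject to this. Then continue from $U_1$.

Given any such chain, the polygon through the points $(\dim U_s,E(U_s))$ is concave. By (3), every point $(\dim W,E(W))$ lies on or below it, and only $W=U_s$ reaches the $s$-th vertex. Two such chains therefore have the same polygon and the same members. ∎

**Lemma 2.2.2.2.** — *Let $g\in\mathfrak S_I$, $\gamma\in P_I(F)$ and $i\notin I$. Then $\varpi_i(H(\gamma g))\le\varpi_i(H(g))+O(1)$. If $\gamma\notin P_{I+i}(F)$, then*
$$\varpi_i(H(\gamma g))\le\varpi_i(H(g))-\alpha_i(H(g))+O(1).$$

**Proof.** Put $X=H(g)$ and $W=\gamma^{-1}V_i$. The case $W=V_i$ is trivial, so assume $W\ne V_i$. Let $a<i<b$, with $a,b$ consecutive in $I\cup\{0,n\}$.

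Apply (3) with $x=g$ and $T=0$ to the chain $V_a\subset V_{a+1}\subset\dots\subset V_b$, whose slopes are the $X_s$. Each $m_s$ is $0$ or $1$, and $m_s=1$ for some $s>i$. So $\deg_gW-\varpi_i(X)$ is at most a nonempty sum of at most $n$ differences $X_s-X_r$ with $a<r\le i<s\le b$. Each difference is at most $-\alpha_i(X)+O(1)$, and $-\alpha_i(X)\le C_0$. ∎

### 2.3. A pairing of flags

**2.3.1.** Let $x\in G^{\theta'}(\mathbb A)\cap G(\mathbb A)^1$ and $T\in\mathcal C$, so that $E(0)=E(V)=0$. Let $\mathcal P$ be the finite set of $\theta'$-stable flags on whose members $E>0$. Its elements of type $I$ are the $\delta'\in\mathcal F_I^{\theta'}$ with $\hat\tau_I(H(\delta'x)-T)=1$.

Put $F^G(x,T)=1$ if $E\le0$ on all subspaces, and $F^G(x,T)=0$ otherwise. This is the function denoted in the same way in [CL].

**Proposition 2.3.1.1.** —

1. *If $F^G(x,T)=1$, then $\mathcal P=\{\emptyset\}$, and some $g\in G(F)x\cap\mathfrak S_\emptyset$ satisfies $\ell(g)\ll1+\|T\|$.*
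2. *If $F^G(x,T)=0$, then $\mathcal P$ is a disjoint union of pairs $\{\mathcal U,\mathcal U\cup\{U_*\}\}$ with the following property. Let $I$ be the type of $\mathcal U$, and let $i=\dim U_*\notin I$. There are a representative $\delta'\in G(F)$ of $\mathcal U\cup\{U_*\}$ and a real number $b$ such that $g=\delta'x$ lies in $\mathfrak S_I$ and*
$$0<b\le2E(U_*),\qquad\alpha_i(H(g))\ge b+\alpha_i(T),\qquad\ell(g)\ll1+b+\|T\|.\tag{4}$$

*The implied constants do not depend on $x$ or $T$.*

**Proof.** Suppose first that $F^G(x,T)=0$. The steps of a flag are taken after adjoining $0$ and $V$. The *break* at a member is the slope of the step before it minus the slope of the step after it.

By Lemma 2.2.2.1, each flag $\mathcal U$ is contained in a unique flag $\widetilde{\mathcal U}$ such that

$(*)$ all steps of $\widetilde{\mathcal U}$ are semistable, and its members outside $\mathcal U$ have positive break.

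Let $\mathcal U\in\mathcal P$. The new members are $\theta'$-stable by uniqueness. They have $E>0$ because they lie strictly above the polygon of $\mathcal U$. So $\widetilde{\mathcal U}\in\mathcal P$. It is nonempty, since the step $0\subset V$ is not semistable.

Let $\tilde I$ be the type of $\widetilde{\mathcal U}$ and let $p:[0,n]\to\mathbb R_{\ge0}$ be its polygon. The number
$$\beta(j)=2p(j)-p(j-1)-p(j+1)$$
is the break in dimension $j$ if $j\in\tilde I$, and is $0$ otherwise. Put $b=\max_j\beta(j)$. The sequence $p(j)-bj(n-j)/2$ is convex and vanishes at $0$ and $n$. Hence
$$0\le p(j)\le bj(n-j)/2.\tag{5}$$
As $p\ne0$, this gives $b>0$.

Let $U_*$ be the smallest member of $\widetilde{\mathcal U}$ with break $b$. Since $p\ge0$, we have $b\le2E(U_*)$. The flags $\mathcal U\setminus\{U_*\}$ and $\mathcal U\cup\{U_*\}$ both lie in $\mathcal P$. By $(*)$ both have refinement $\widetilde{\mathcal U}$, and so both determine the same $U_*$. This defines the pairing. From now on $\mathcal U$ is the smaller flag of the pair.

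Choose a representative $\delta'$ of $\widetilde{\mathcal U}$ with $g=\delta'x\in\mathfrak S_{\tilde I}$. By semistability,
$$\varpi_j(H(g)-T)=E(\delta'^{-1}V_j)\le p(j),$$
with equality for $j\in\tilde I\cup\{0,n\}$. Hence $\alpha_j(H(g)-T)\ge\beta(j)$ for $j\in\tilde I$. Since $\beta>0$ on $\tilde I\setminus I$, we get $g\in\mathfrak S_I$. Taking $j=i$ gives the second inequality of (4).

By (5), the sequence $\varpi_j(H(g))$ is at most $O(b+\|T\|)$. It is nonnegative on $\tilde I\cup\{0,n\}$, and $\alpha_j(H(g))\ge-C_0$ at the other indices, so it is at least $-C_0n^2$. The last inequality of (4) now follows from (1).

If $F^G(x,T)=1$, then clearly $\mathcal P=\{\emptyset\}$. The same bounds for $\varpi_j(H(g))$ hold with $\widetilde{\mathcal U}=\emptyset$, $p=0$ and $b=0$. ∎

## 3. Spectral expansion

### 3.1. Automorphic kernels

**3.1.1.** For $f\in\mathcal S(G(\mathbb A))$, the operator $R(f)$ on $L^2([G]_I)$ has kernel
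$$K_{I,f}(g,z)=\sum_{\gamma\in M_I(F)}\int_{N_I(\mathbb A)}f(g^{-1}\gamma uz)\,du.\tag{6}$$

By Langlands' theorem, $L^2([G]_I)$ is the orthogonal sum of the spaces $L^2_\chi([G]_I)$, $\chi\in\mathfrak X$, where $L^2_\chi$ is the closed span of the pseudo-Eisenstein series of type $\chi$. Moreover, a continuous function of moderate growth that is orthogonal to all pseudo-Eisenstein series is zero. See [MW95, §§II.1.12 and II.2.4].

The space $L^2_\chi$ is stable under right translations, under left translations by $A_I^\infty$, and under multiplication by bounded functions of $\varpi_j\circ H$ for $j\in I\cup\{n\}$. The orthogonal projection $\Pi_\chi$ onto it therefore commutes with these operators.

**3.1.2.** Let $K_{I,\chi,f}$ be the smooth kernel of $R(f)\Pi_\chi$. We treat all $\chi$ together by writing
$$\mathbf K_I(g,z)=\big(K_{I,\chi,f}(g,z)\big)_{\chi\in\mathfrak X},\qquad|(u_\chi)_\chi|=\sum_\chi|u_\chi|.$$
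We use four standard properties.

- $K_{I,\chi,f}(g,z)=\overline{K_{I,\chi,f^*}(z,g)}$, where $f^*(g)=\overline{f(g^{-1})}$.
- Differentiating $\mathbf K_I$ on the right in $g$ amounts to replacing $f$ by one of its derivatives.
- For $a\in A_I^\infty$, one has $\mathbf K_I(ag,az)=\Delta_I(a)\mathbf K_I(g,z)$, where $\Delta_I$ is the modulus character of $P_I(\mathbb A)$.
- The constant term of $\mathbf K_I(\cdot,z)$ along $P_{I+i}$ is
$$g\longmapsto\sum_{\gamma\in P_{I+i}(F)\backslash P_I(F)}\mathbf K_{I+i}(g,\gamma z).\tag{7}$$

For the last property, note that summation over $P_{I+i}(F)\backslash P_I(F)$ commutes with $R(f^*)$ and preserves the type of a pseudo-Eisenstein series. So the two functions have the same pairing with every pseudo-Eisenstein series on $[G]_{I+i}$. Both have moderate growth, by Lemma 3.1.3.1 and by Proposition 3.1.4.1 for $I+i$. That case of the proposition is proved before (7) is used for $I$.

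**3.1.3.** We begin with decay in the central directions.

**Lemma 3.1.3.1.** — *For $j\in I\cup\{n\}$ and $g,z\in G(\mathbb A)$,*
$$|\mathbf K_I(g,z)|\preceq\exp\big(c\ell(g)+c\ell(z)-\infty|\varpi_j(H(g)-H(z))|\big).$$
*Moreover $\sum_\chi K_{I,\chi,f}=K_{I,f}$ pointwise.*

**Proof.** The Dirac measure on $G(F_\infty)$ can be written $Z*h_1+h_2$, with $Z$ in the enveloping algebra and $h_1,h_2$ continuous of compact support; cf. [Art78, Lemma 4.1]. Using this on both sides, write $f$ as a sum of four terms $h^**f_1*h'$. Here $f_1$ is a derivative of $f$, and $h,h'\in C_c(G(\mathbb A))$ depend only on $\mathcal J$.

Put $\phi_g=K_{I,h}(\cdot,g)$ and $\phi'_z=K_{I,h'}(\cdot,z)$. The corresponding term of $K_{I,\chi,f}(g,z)$ is
$$\int_{G(\mathbb A)}f_1(v)\,\langle R(v)\Pi_\chi\phi'_z,\Pi_\chi\phi_g\rangle\,dv.$$
By Cauchy–Schwarz, the sum over $\chi$ of the absolute values of these inner products is at most $\|\phi'_z\|_2\|\phi_g\|_2$. By (6) and polynomial growth, $\|\phi_g\|_2^2=K_{I,h^**h}(g,g)\ll e^{c\ell(g)}$, and similarly for $\phi'_z$. Summing over $\chi$ gives the last assertion.

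On the support of $\phi_g$, and hence on that of $\Pi_\chi\phi_g$, we have $\varpi_j\circ H=\varpi_j(H(g))+O(1)$. The same holds with $z$ in place of $g$. By (1), the inner products vanish unless $\ell(v)\gg|\varpi_j(H(g)-H(z))|$. The bound follows from the rapid decay of $f_1$. ∎

**3.1.4. Decay away from the diagonal.** — On a Siegel set, the decay holds in every direction.

**Proposition 3.1.4.1.** — *For $g\in\mathfrak S_I$, $y\in G(\mathbb A)$ and $r\ge0$,*
$$\sum_{\substack{z\in G(F)y\cap\mathfrak S_I\\ \|H(g)-H(z)\|\ge r}}|\mathbf K_I(g,z)|\preceq\exp\big(c\ell(g)+c\ell_G(y)-\infty r\big).$$

**Proof.** For $g,z\in\mathfrak S_I$, put $X=H(g)-H(z)$. It suffices to prove
$$|\mathbf K_I(g,z)|\preceq\exp\big(c\ell(g)+c\ell(z)-\infty\|X\|\big).\tag{8}$$
Indeed, $\ell(z)\ll\ell(g)+\|X\|$ by (1). So we may replace $c\ell(z)$ by $-c_0\ell(z)$ in (8), and then sum by (2).

We argue by descending induction on $I$. With the convention $\alpha_n(X)=X_n$, summation by parts gives
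$$\|X\|^2=\sum_{i=1}^n\alpha_i(X)\varpi_i(X).$$
For some $i$, the two factors therefore have the same sign and are both $\gg\|X\|$ in absolute value. After exchanging $(g,z,f)$ with $(z,g,f^*)$ if necessary, we may assume that both are nonnegative. If $i\in I\cup\{n\}$, Lemma 3.1.3.1 gives (8). This includes the first case of the induction.

Otherwise $\alpha_i(H(g))\ge\alpha_i(X)-C_0$. By Lemmas 2.1.5.1 and 3.1.3.1, the difference between $\mathbf K_I(g,z)$ and (7) satisfies the bound (8). In (7), choose representatives with $\gamma z\in\mathfrak S_{I+i}$. Lemma 2.2.2.2 gives
$$\varpi_i(H(g)-H(\gamma z))\ge\varpi_i(X)-O(1).$$
So the proposition for $I+i$ applies to (7), with $1+r\gg\|X\|$. This gives (8). ∎

### 3.2. Bounds for the modified kernels

**3.2.1.** Let $x\in G^{\theta'}(\mathbb A)\cap G(\mathbb A)^1$, $y\in G^\theta(\mathbb A)$ and $T\in\mathcal C$. By §2.1.3, the modified kernels $K^T_{\chi,f}$ of [CL, §3.2] are the components of
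$$\mathbf K^T(x,y)=\sum_I(-1)^{|I|}\sum_{\delta'\in\mathcal F_I^{\theta'}}\hat\tau_I(H(\delta'x)-T)\sum_{\delta\in\mathcal F_I^\theta}\mathbf K_I(\delta'x,\delta y).\tag{9}$$
The sums over $I$ and $\delta'$ form a sum over the finite set $\mathcal P$. The sum over $\delta$ converges absolutely by Proposition 3.1.4.1. Replacing $\mathbf K_I$ by $K_{I,f}$ defines $K^T_f$, which equals $\sum_\chi K^T_{\chi,f}$.

**3.2.2.** For $\kappa\ge1$, let
$$\mathcal C_\kappa=\{T\in\mathcal C:\ \|T\|\le\kappa(1+\alpha_i(T))\text{ for all }1\le i<n\}.$$
Every bounded subset of $\mathcal C$ lies in some $\mathcal C_\kappa$. So does the set of points called sufficiently positive in [CL].

**Theorem 3.2.2.1.** — *Uniformly for $T\in\mathcal C_\kappa$,*
$$|\mathbf K^T(x,y)-F^G(x,T)\mathbf K_\emptyset(x,y)|\preceq\exp\big(-\infty(\ell_G(x)+\ell_G(y)+\|T\|)\big).$$
*Uniformly for $T$ in a bounded subset of $\mathcal C$,*
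$$|\mathbf K^T(x,y)|+F^G(x,T)|\mathbf K_\emptyset(x,y)|\preceq\exp\big(-\infty(\ell_G(x)+\ell_G(y))\big).$$

**3.2.3. Proof of Theorem 3.2.2.1.** — We use the following proposition, which is proved in §3.2.4. The notation $\gamma\mapsto\delta$ refers to the projection $\mathcal F_{I+i}\to\mathcal F_I$.

**Proposition 3.2.3.1.** — *Fix $\kappa'\ge1$. Let $g\in\mathfrak S_I$ and $y\in G^\theta(\mathbb A)$.*

1. *If $\ell(g)\le\kappa'$, then*
$$\sum_{\delta\in\mathcal F_I}|\mathbf K_I(g,\delta y)|\preceq\exp(-\infty\,\ell_G(y)).$$
2. *Let $i\notin I$ and $\alpha=\alpha_i(H(g))$. If $\alpha\ge0$ and $\ell(g)\le\kappa'(1+\alpha)$, then*
$$\sum_{\delta\in\mathcal F_I^\theta}\Big|\mathbf K_I(g,\delta y)-\sum_{\gamma\in\mathcal F^\theta_{I+i},\ \gamma\mapsto\delta}\mathbf K_{I+i}(g,\gamma y)\Big|\preceq\exp\big(-\infty(\alpha+\ell_G(y))\big).\tag{10}$$

Suppose that $F^G(x,T)=1$. Then $\mathbf K^T(x,y)=\mathbf K_\emptyset(x,y)$, so the first bound of the theorem is trivial. The second follows from the first assertions of Propositions 2.3.1.1 and 3.2.3.1.

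Suppose that $F^G(x,T)=0$, and group the terms of (9) according to the pairing. The contribution of a pair is bounded by the left side of (10), with $(I,i,g)$ as in Proposition 2.3.1.1. For $T\in\mathcal C_\kappa$, the inequalities (4) give
$$\ell(g)+\|T\|\ll1+b+\alpha_i(T)\le1+\alpha.$$
So this contribution is $\preceq\exp(-\infty(\ell(g)+\ell_G(y)+\|T\|))$. A pair is determined by $(I,i,g)$, and $g\in G(F)x$. Summing by (2) gives both bounds. ∎

**3.2.4. Proof of Proposition 3.2.3.1.** — Put $\alpha=0$ in assertion 1. For $z\in G(F)y\cap\mathfrak S$, we have
$$\ell_G(y)\le\ell(z)\ll\ell(g)+\|H(g)-H(z)\|.$$
So there is a constant $C_1$ such that $\ell_G(y)\ge C_1(1+\alpha)$ forces $\|H(g)-H(z)\|\gg\ell_G(y)$ for all such $z$. In this range, both assertions follow from Proposition 3.1.4.1 without any cancellation.

Assume now that $\ell_G(y)\le C_1(1+\alpha)$. Assertion 1 is the case $r=0$ of Proposition 3.1.4.1. For assertion 2, it suffices to prove a bound
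$$\preceq\exp\big(c\ell(g)+c\ell_G(y)-\infty\alpha\big).\tag{11}$$

Apply Lemma 2.1.5.1 to the family of functions $K_{I,\chi,f}(\cdot,\delta y)$, indexed by $(\chi,\delta)$. Its derivatives are controlled by Proposition 3.1.4.1 with $r=0$. In view of (7), we obtain the bound (11) for the variant of (10) in which $\gamma$ runs over *all* elements of $\mathcal F_{I+i}$ above $\delta$.

It remains to bound $\sum_\gamma|\mathbf K_{I+i}(g,\gamma y)|$, where $\gamma\notin\mathcal F_{I+i}^\theta$ lies above an element of $\mathcal F_I^\theta$. Represent such a $\gamma$ so that $z=\gamma y\in\mathfrak S_{I+i}$. The element $\sigma=\gamma\theta\gamma^{-1}$ lies in $P_I(F)$ but not in $P_{I+i}(F)$. Since $\sigma z=z\theta$ and $\theta\in\mathcal K$, we have $H(\sigma z)=H(z)$.

If $\alpha_i(H(z))\ge0$, then $z\in\mathfrak S_I$, and Lemma 2.2.2.2 gives $\alpha_i(H(z))\le O(1)$. Hence, in every case,
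$$\alpha_i(H(g)-H(z))\ge\alpha-O(1).$$
Proposition 3.1.4.1 for $I+i$ now gives (11). ∎

### 3.3. Spectral convergence

**3.3.1.** The relative truncation operator of [CL, §2.4] is
$$\Lambda^T_{\theta'}\varphi(x)=\sum_I(-1)^{|I|}\sum_{\delta'\in\mathcal F_I^{\theta'}}\hat\tau_I(H(\delta'x)-T)\,\varphi_I(\delta'x).$$
We apply it to the first variable of $\mathbf K_\emptyset$. For $N_1,N_2\ge0$, put
$$\mathcal N(\mathbf k)=\int_{[G^{\theta'}]^G\times[G^\theta]}|\mathbf k(x,y)|\,\|x\|_{G^{\theta'}}^{N_1}\|y\|_{G^\theta}^{N_2}\,dx\,dy.$$

**Theorem 3.3.1.1.** — *Let $\mathbf k$ and $\mathbf k'$ be any two of $\mathbf K^T$, $F^G(\cdot,T)\mathbf K_\emptyset$ and $\Lambda^T_{\theta'}\mathbf K_\emptyset$. For each $T\in\mathcal C$, the quantity $\mathcal N(\mathbf k)$ is a continuous seminorm in $f$. Uniformly for $T\in\mathcal C_\kappa$, one has $\mathcal N(\mathbf k-\mathbf k')\preceq\exp(-\infty\|T\|)$.*

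**Proof.** Iterating (7) shows that $\Lambda^T_{\theta'}\mathbf K_\emptyset$ is the kernel (9) with $\theta$ replaced by $1$. Apply Theorem 3.2.2.1 to the pairs $(\theta',\theta)$ and $(\theta',1)$, and integrate using §2.1.4. ∎

This contains the spectral half of Theorem 1.2.1.1.

### 3.4. Behaviour in $T$

**3.4.1.** The rest of this section proves the following statement.

**Proposition 3.4.1.1.** — *There is a finite-dimensional space $\mathcal E$ of exponential polynomials on $\mathcal C$, depending only on $(G,\theta,\theta')$, which contains $T\mapsto J_\chi^T(\eta,f)$ for all $\chi$, $\eta$ and $f$.*

Fix $\chi,\eta,f$ and write $J(T)=J_\chi^T(\eta,f)$. We first check that $J$ is continuous on $\mathcal C$. The integrand is locally constant at $T$ unless $E(U)=0$ for some nonzero proper $\theta'$-stable $U$. Each of these countably many conditions defines a null set of $x$, because scaling $U$ against a $\theta'$-stable complement shifts $\deg_xU$ by an arbitrary real number. Continuity follows from Theorem 3.2.2.1 and dominated convergence.

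Let $\alpha_m^\vee$ and $\varpi_m^\vee$, for $1\le m<n$, be the bases of the hyperplane $\ker\varpi_n$ dual to the $\varpi_j$ and to the $\alpha_j$ respectively.

**3.4.2. A differential equation.**

**Lemma 3.4.2.1.** — *For each $m$ there is a nonzero polynomial $q_m$, depending only on $(G,\theta,\theta')$ and $m$, such that*
$$\partial_{\alpha_m^\vee}\,q_m(\partial_{\varpi_m^\vee})\,J=0\tag{12}$$
*as a distribution on the interior of $\mathcal C$.*

**Proof.** Fix $0<s\le1$. Let $U'$ and $U$ be subspaces of dimension $m$, stable under $\theta'$ and $\theta$ respectively. In the $\chi$-component of (9), keep only the terms in which the flag $\delta'$ contains $U'$ and the flag $\delta$ contains $U$. Multiply by the characteristic function of the condition $E(U')\le s$, and call the result $k^T_{U',U}(x,y)$.

Replacing $T$ by $T+s\alpha_m^\vee$ lowers $E$ by $s$ in dimension $m$ and leaves it unchanged in the other dimensions. So, when both parameters lie in $\mathcal C$,
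$$K^T_{\chi,f}-K^{T+s\alpha_m^\vee}_{\chi,f}=\sum_{U',U}k^T_{U',U}.\tag{13}$$

*Absolute convergence.* We claim that, for each fixed $T\in\mathcal C$,
$$\sum_{U',U}|k^T_{U',U}(x,y)|\preceq\exp\big(-\infty(\ell_G(x)+\ell_G(y))\big).$$
The sum is zero if $F^G(x,T)=1$. Otherwise we use the same pairing as before. A pair $\{\mathcal U,\mathcal U\cup\{U_*\}\}$ contributes for at most one $U'$, and there are two cases.

- If $U'\in\mathcal U$, both flags of the pair occur, and $m\in I$. The flags $\delta$ and $\gamma\mapsto\delta$ then have the same member $U$ of dimension $m$. So the total contribution is still bounded by the left side of (10).
- If $U'=U_*$, only the larger flag occurs. But then $b\le2E(U')\le2$, so $\ell(g)$ is bounded by (4). Assertion 1 of Proposition 3.2.3.1 applies, with $I+i$ in place of $I$.

In both cases the contribution is $\preceq\exp(-\infty(\ell(g)+\ell_G(y)))$. The claim follows from (2).

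*Unfolding.* The pairs $(U',U)$ form finitely many orbits under $G^{\theta'}(F)\times G^\theta(F)$. Each has a representative $(w'^{-1}V_m,w^{-1}V_m)$, with $w',w$ permutation matrices. Put $Q=P_{\{m\}}$. The stabilizers are the parabolic subgroups $Q'=w'^{-1}Qw'\cap G^{\theta'}$ and $Q''=w^{-1}Qw\cap G^\theta$.

By (13) and the claim, $J(T)-J(T+s\alpha_m^\vee)$ is the sum, over these representatives, of the absolutely convergent integrals
$$\Phi(T)=\int_{Q'(F)\backslash(G^{\theta'}(\mathbb A)\cap G(\mathbb A)^1)}\int_{Q''(F)\backslash G^\theta(\mathbb A)}k^T_{U',U}(x,y)\,\eta(x)\,dy\,dx.$$

*Homogeneity.* The flags occurring in $k^T_{U',U}$ have types $I\ni m$, and representatives $\delta'\in M_Q(F)w'$ and $\delta\in M_Q(F)w$. Since $N_Q\subset N_I$, the integrand is left invariant under $N_{Q'}(\mathbb A)\times N_{Q''}(\mathbb A)$. We may therefore divide the domain by this group.

Let $a\in A^\infty_{\{m\}}$ satisfy $H(a)=t\varpi_m^\vee$, and put $a'=w'^{-1}aw'$ and $a''=w^{-1}aw$. These diagonal matrices have reduced norm $1$, so $\eta(a')=1$. We have $\delta'a'=a\delta'$ and $\delta a''=a\delta$. Also $\Delta_I(a)=\Delta_{\{m\}}(a)$ for $I\ni m$. Hence, by §3.1.2,
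$$k^{T+t\varpi_m^\vee}_{U',U}(a'x,a''y)=\Delta_{\{m\}}(a)\,k^T_{U',U}(x,y).$$

Left translation by $(a',a'')$ acts on the new domain, and multiplies its measure by an exponential in $t$. Therefore
$$\Phi(T+t\varpi_m^\vee)=e^{\lambda t}\,\Phi(T)$$
whenever both parameters lie in $\mathcal C$. The number $\lambda$ depends on the orbit, but not on $s$, $\chi$, $\eta$ or $f$.

Let $q_m$ be the monic polynomial with these finitely many $\lambda$ as simple roots. Then $q_m(\partial_{\varpi_m^\vee})$ annihilates $J(T)-J(T+s\alpha_m^\vee)$. Divide by $s$ and let $s\to0$ in the sense of distributions. ∎

**3.4.3. Proof of Proposition 3.4.1.1.** — Let $\mathcal I$ be the ideal generated by the operators (12) in the ring of constant coefficient differential operators on $\ker\varpi_n$. A zero of $\mathcal I$ is a complex linear form $\xi$ such that, for each $m$,
$$\xi(\alpha_m^\vee)=0\qquad\text{or}\qquad q_m(\xi(\varpi_m^\vee))=0.$$
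For every $I$, the families $(\varpi_m^\vee)_{m\in I}$ and $(\alpha_m^\vee)_{m\notin I}$ are linearly independent and orthogonal to each other. Together they form a basis of $\ker\varpi_n$. Hence $\mathcal I$ has only finitely many zeros.

By the Nullstellensatz, $\mathcal I$ contains $r_m(\partial_{\alpha_m^\vee})$ for some nonzero polynomial $r_m$, for each $m$. In the coordinates $t_m=\varpi_m(T)$, the function $J$ thus satisfies the ordinary differential equations $r_m(\partial/\partial t_m)J=0$.

On the interior of $\mathcal C$, which is connected, $J$ is therefore a linear combination of the finitely many functions
$$\prod_mt_m^{k_m}e^{\xi_mt_m},\qquad r_m(\xi_m)=0,\quad0\le k_m<\deg r_m.$$
By continuity this holds on all of $\mathcal C$. We take $\mathcal E$ to be the span of these functions. ∎

## 4. Geometric expansion

### 4.1. Geometric distributions

**4.1.1.** Let $\pi:G\to\mathfrak c=\operatorname{Spec}F[G]^{G^{\theta'}\times G^\theta}$ be the quotient map. The algebra of invariants is finitely generated, since the group is reductive. A choice of $k$ generators embeds $\mathfrak c$ in affine $k$-space.

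In the scalar version of (9), take representatives $\delta'=w'h'$ and $\delta=wh$ as in §2.1.3, and expand $K_{I,f}(\delta'x,\delta y)$ by (6). The kernel $K^T_{\mathfrak o,f}$ of [CL, §4.2] is obtained by keeping only those $\gamma\in M_I(F)$ for which $\pi(w'^{-1}\gamma w)=\mathfrak o$.

**4.1.2.** Choose $\zeta\in C_c^\infty(\mathbb A^k)$ with $\zeta(0)=1$ and $\zeta=0$ on $F^k\setminus\{0\}$. Following [CL], put
$$f_{\mathfrak o}(g)=\zeta(\pi(g)-\mathfrak o)f(g)\qquad(\mathfrak o\in\mathfrak c(F)).$$

**Lemma 4.1.2.1.** —

1. *For $x,y$ as in §3.2.1, one has $K^T_{\mathfrak o,f}(x,y)=K^T_{f_{\mathfrak o}}(x,y)$, term by term.*
2. *If $\nu$ is a continuous seminorm on $\mathcal S(G(\mathbb A))$, then so is $f\mapsto\sum_{\mathfrak o}\nu(f_{\mathfrak o})$.*

**Proof.** 1. The map $g\mapsto\pi(w'^{-1}gw)$ is left and right invariant under $M_0$, because $M_0\subset G^{\theta'}\cap G^\theta$. Conjugation by a suitable central cocharacter of $M_I$ contracts $\gamma u$ to $\gamma$, for $\gamma\in M_I$ and $u\in N_I$. So this map takes the same value at $\gamma u$ and at $\gamma$. Consequently
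$$\pi\big((\delta'x)^{-1}\gamma u\,\delta y\big)=\pi(w'^{-1}\gamma w)\in\mathfrak c(F)\qquad(\gamma\in M_I(F),\ u\in N_I(\mathbb A)).$$
The cut-off factor is thus $1$ on the terms that are kept and $0$ on the others.

2. Fix $\mathcal J$ and $C$ as in §2.1.6. The map $\pi$ is uniformly continuous on compact subsets of $G(\mathbb A_f)$. So all the $f_{\mathfrak o}$ are bi-invariant under one compact open subgroup. They vanish unless $\mathfrak o$ lies in a fixed lattice of $F_\infty^k$.

The derivatives of $\zeta(\pi(g)-\mathfrak o)$ are bounded by powers of $\|g\|$, uniformly in $\mathfrak o$. On their support, $1+|\mathfrak o|$ is also bounded by a power of $\|g\|$, where $|\cdot|$ is a norm on $F_\infty^k$. Hence, for every $N$, there is a continuous seminorm $\nu_N$ with $\nu(f_{\mathfrak o})\le\nu_N(f)(1+|\mathfrak o|)^{-N}$. Now sum over the lattice. ∎

### 4.2. The Guo–Jacquet trace formula

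**4.2.1. Proof of Theorem 1.2.1.1.** — The spectral half is in Theorem 3.3.1.1. It bounds the weighted integral of $|K_f^T|$ by a continuous seminorm $\nu(f)$. By Lemma 4.1.2.1, the geometric sum is at most $\sum_{\mathfrak o}\nu(f_{\mathfrak o})$, which is a continuous seminorm. ∎

**4.2.2. Proof of Theorem 1.2.1.2.** — We have
$$\sum_\chi K^T_{\chi,f}=K^T_f=\sum_{\mathfrak o}K^T_{\mathfrak o,f}.$$
In the second equality, the sums over $\mathfrak o$ and $\delta$ may be exchanged by Proposition 3.1.4.1 and Lemma 4.1.2.1. Theorem 1.2.1.1 allows us to integrate term by term, which gives assertion 1.

By Proposition 3.4.1.1, each function $T\mapsto J_\chi^T(\eta,f)$ lies in $\mathcal E$. So does
$$T\longmapsto J^T_{\mathfrak o}(\eta,f)=\sum_\chi J_\chi^T(\eta,f_{\mathfrak o}),$$
because a finite-dimensional space of functions is closed under pointwise limits. This gives assertion 2.

The evaluations at points of $\mathcal C$ span the dual of $\mathcal E$, and the constant term is a linear form on $\mathcal E$. So there are points $T_1,\dots,T_r\in\mathcal C$ and scalars $c_1,\dots,c_r$ such that
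$$J_\bullet(\eta,f)=\sum_{j=1}^rc_j\,J_\bullet^{T_j}(\eta,f)$$
for all $\bullet$, $\eta$ and $f$. Assertion 3 follows from Theorem 1.2.1.1 and assertion 1, applied at $T_1,\dots,T_r$. ∎
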